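\documentclass[reqno,10pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathtools,bbm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\1}{\mathbbm 1}
\newcommand{\lip}{{\rm lip}}
\renewcommand{\div}{{\rm div}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\MCP}{{\sf MCP}}
\newcommand{\CD}{{\sf CD}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Deformation properties and isoperimetric sets in branching spaces\\ and in arbitrary sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pasqualetto and Rajala proved a deformation inequality for the perimeter on essentially non-branching $\MCP(K,N)$ spaces, and deduced that isoperimetric sets there are open and satisfy density estimates. We prove the inequality on every $\MCP(K,N)$ space, with the optimal constant. The regularity of isoperimetric sets follows on all $\MCP(K,N)$ spaces supporting a $(1,1)$-Poincar\'e inequality. These include all $\CD(K,N)$ spaces and, as we show, all infinitesimally strictly convex $\MCP(K,N)$ spaces. We obtain the same regularity on every complete sub-Riemannian manifold, of any step and of possibly varying rank, although the measure contraction property can fail there. Both results rest on a criterion that involves deformations around two points only.
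\end{abstract}

\section{Introduction}
\subsection{General overview}
An \emph{isoperimetric set} in a metric measure space $(\X,\sfd,\mm)$ is a set $E$ with $0<\mm(E)<\mm(\X)$ whose perimeter $\Per(E)$ is finite and minimal among the sets of the same measure. The main difficulty in studying its topology is to restore the volume of a competitor at a controlled cost in perimeter. In Euclidean space this is done with flows of vector fields. Such flows are unavailable in metric spaces, and in general they do not control the horizontal perimeter of a sub-Riemannian manifold.

Antonelli, Pasqualetto, Pozzetta and Violo \cite{APPV} proved that isoperimetric sets have open representatives in length PI spaces with a \emph{deformation property}, which bounds the cost of adding or removing a ball. This property was known for ${\sf RCD}(K,N)$ spaces \cite{APP}. Pasqualetto and Rajala \cite{PR} derived it from an upper Laplacian bound, and hence, by \cite{CM}, established it on essentially non-branching $\MCP(K,N)$ spaces. They also gave an example showing that the PI condition alone does not suffice.

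In sub-Riemannian geometry, topological regularity is also known for Carnot groups \cite{LR}, for a class of contact manifolds \cite{GR} and for sub-Finsler nilpotent groups \cite{Poz}. General sub-Riemannian manifolds are proposed as a subject of study in \cite[Remark 3.4]{APPV}. They cannot be reached through the measure contraction property, which fails for the Martinet structure \cite{BR} and even for some structures of step two \cite{RZ}. This paper has two aims:
\begin{itemize}
\item To remove the non-branching assumption from the deformation inequality of \cite{PR}, and to find the best constant in it.
\item To prove the regularity of isoperimetric sets on all complete sub-Riemannian manifolds.
\end{itemize}

\subsection{Statement of results}
We write $E^{(1)}$ and $E^{(0)}$ for the sets of points where $E$ has density $1$ and $0$, and $\partial^eE$ for the set of the remaining points. The following notion replaces the deformation property. It concerns a single point, and the set to be removed need not be a ball.

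\begin{definition}\label{def:point}
We call $x\in\X$ a \textbf{deformation point} if for every $R>0$ there is $C>0$ with the following property. Whenever $F$ has finite perimeter, $0<r<R$ and
\[
\mm(F\cap B(x,r))\leq v\leq\mm(F\cap B(x,R)),
\]
there is a Borel set $G\subseteq F$ such that $F\setminus G$ is bounded, $\mm(F\setminus G)=v$ and $\Per(G)\leq\Per(F)+Cv/r$.
\end{definition}

Applied to $\X\setminus F$, the definition allows one to add volume to $F$. Locally PI and uniformly PI spaces are defined in Section \ref{s:per}.

\begin{theorem}\label{thm:criterion}
Let $E$ be an isoperimetric set in a locally PI space. Assume that each of $E^{(0)}$ and $E^{(1)}$ contains at least one deformation point. Then:
\begin{itemize}
\item[\rm i)] The sets $E^{(1)}$ and $E^{(0)}$ are open.
\item[\rm ii)] $\partial^eE=\partial E^{(1)}=\partial E^{(0)}$.
\end{itemize}
For every compact set $H\subseteq\X$ there are $\bar r,\Lambda>0$ and $L>1$ such that, for all $z\in H$, $0<r<\bar r$ and $B\coloneqq B(z,r)$:
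\begin{itemize}
\item[\rm iii)] If $z\in\partial^eE$, then
\[
\frac1L\leq\frac{\mm(E\cap B)}{\mm(B)}\leq1-\frac1L,\qquad
\frac1L\leq\frac{r\,\Per(E;B)}{\mm(B)}\leq L.
\]
\item[\rm iv)] $\Per(E;B)\leq\Per(F;B)+\Lambda\,\mm(E\Delta F)$ for every $F$ of finite perimeter with $E\Delta F\Subset B$.
\item[\rm v)] $\Per(E;B)\leq3\,\Per(F;B)$ for the same sets $F$.
\end{itemize}
Finally:
\begin{itemize}
\item[\rm vi)] If the space is uniformly PI and $\inf_{x\in\X}\mm(B(x,1))>0$, then $E^{(1)}$ is bounded.
\end{itemize}
\end{theorem}

These are the six conclusions of \cite[Theorem 1.3]{PR}. To state our second result, fix $K\in\R$ and $N\in(1,\infty)$. Let ${\sf s}$ solve ${\sf s}''+\frac K{N-1}{\sf s}=0$ with ${\sf s}(0)=0$ and ${\sf s}'(0)=1$, and let $D\in(0,+\infty]$ be its first positive zero. On $(0,D)$ we set
\[
\omega\coloneqq{\sf s}^{N-1},\qquad\Omega(r)\coloneqq\int_0^r\omega(\theta)\,\d\theta,\qquad h_{K,N}\coloneqq\frac\omega\Omega.
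\]

\begin{theorem}\label{thm:deform}
Let $(\X,\sfd,\mm)$ be any $\MCP(K,N)$ space. For every set $F$ of finite perimeter, every $x\in\X$ and every $r\in(0,D)$,
\begin{equation}\label{eq:deform}
\Per(F\setminus B(x,r))\leq\Per(F)+h_{K,N}(r)\,\mm(F\cap B(x,r)).
\end{equation}
The constant is optimal for all $K$, $N$ and $r$. Moreover, every point of $\X$ is a deformation point.
\end{theorem}

Neither a non-branching condition nor a Poincar\'e inequality is assumed here. Since $r\omega(r)=\int_0^r(1+(N-1)\theta{\sf s}'/{\sf s})\,\omega\,\d\theta$, our constant is smaller than that of \cite{PR} when $K\neq0$. Both equal $N/r$ when $K=0$.

\begin{theorem}\label{thm:MCP}
Let $(\X,\sfd,\mm)$ be an $\MCP(K,N)$ space satisfying at least one of the following:
\begin{itemize}
\item[\rm a)] It supports a weak local $(1,1)$-Poincar\'e inequality.
\item[\rm b)] It is infinitesimally strictly convex (for instance, infinitesimally Hilbertian).
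\end{itemize}
Then it is uniformly PI, and every isoperimetric set $E$ satisfies {\rm i)--vi)}. If $K\geq0$, then $E^{(1)}$ is bounded with no assumption on the measure of unit balls. This last assertion fails for every $K<0$ and $N>1$.
\end{theorem}

Case a) contains the essentially non-branching spaces treated in \cite{PR}. By \cite{Raj}, it also contains \emph{every} $\CD(K,N)$ space, branching or not. In case b) we prove that geodesics are almost everywhere unique, which implies a).

We have not been able to dispense with both a) and b). General $\MCP(K,N)$ spaces support a $(1,p)$-Poincar\'e inequality for large $p$ \cite{EB}, but we do not know whether one can always take $p=1$. By Theorem \ref{thm:MCP}, a positive answer would give regularity on the whole class.

Our last result involves no curvature bound.

\begin{theorem}\label{thm:SR}
Let $(M,\sfd)$ be a complete sub-Riemannian manifold, equipped with a smooth positive measure $\mm$. Then every point of $M$ is a deformation point, and every isoperimetric set satisfies {\rm i)--vi)}.
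\end{theorem}

There is no restriction on the step, on the rank or on abnormal geodesics, and the structure need not be equiregular. The hypotheses of vi) hold, for example, if a group of measure-preserving isometries acts cocompactly. We do not claim that \eqref{eq:deform} holds on $M$ with some other constant. Instead of balls, we remove finite unions of smooth caps, which slide along horizontal curves and whose advancing boundaries have no characteristic points.

Several ideas are borrowed. Comparing the decay of volume at a point of $E^{(0)}$ with that at a point of $E^{(1)}$ is the strategy of \cite{APPV}. The passage from almost minimality to density estimates is classical; see \cite{KKLS} for metric spaces. Calibrations were used to bound the cost of deformations in \cite{GR,APP,PR}. Differentiation along transport plans underlies Gigli's Laplacian comparison \cite{Gig}. The sliding of caps is modelled on Bony's propagation of maxima \cite{Bon}.

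\section{Preliminaries}
Throughout, $(\X,\sfd)$ is a proper geodesic space with more than one point, and $\mm$ is a Borel measure that is positive and finite on balls. Open balls, closed balls and spheres are denoted by $B(x,r)$, $\bar B(x,r)$ and $S(x,r)$. We write $\sfd_x$ and $\sfd_W$ for the distance from a point $x$ and from a set $W$, and $\lip(f)(x)\coloneqq\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$.

\subsection{Sets of finite perimeter and PI spaces}\label{s:per}
As in \cite{Mir}, the total variation $|{\bf D}f|(U)$ on an open set $U$ is the infimum of $\liminf_n\int_U\lip(f_n)\,\d\mm$ over all locally Lipschitz $f_n\to f$ in $L^1_{loc}(U)$. It is lower semicontinuous under $L^1_{loc}$-convergence. If $\Per(F)\coloneqq|{\bf D}\1_F|(\X)$ is finite, then $|{\bf D}\1_F|$ extends to a Borel measure $\Per(F;\cdot)$, which is unchanged when $F$ is replaced by its complement. By truncation, there are locally Lipschitz functions $f_n$ with
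\begin{equation}\label{eq:approx}
0\leq f_n\leq1,\qquad f_n\to\1_F\ \text{ in }L^1_{loc},\qquad\int\lip(f_n)\,\d\mm\to\Per(F).
\end{equation}
We record a standard cut-off estimate.

\begin{lemma}\label{lem:cut}
Let $F$ have finite perimeter, let $x\in\X$ and put $v(s)\coloneqq\mm(F\cap B(x,s))$. Then
\[
\Per(F\setminus B(x,s))\leq\Per(F)-\Per(F;B(x,s))+v'(s)\quad\text{ for a.e.\ }s>0.
\]
\end{lemma}
\begin{proof}
Let $v$ be differentiable at $s$, and put $g_\varepsilon\coloneqq\min\{1,(\sfd_x-s)^+/\varepsilon\}$. With $f_n$ as in \eqref{eq:approx},
\begin{equation}\label{eq:leibniz}
\int\lip(f_ng_\varepsilon)\,\d\mm\leq\int_{\X\setminus B(x,s)}\lip(f_n)\,\d\mm+\frac1\varepsilon\int_{\{s\leq\sfd_x\leq s+\varepsilon\}}f_n\,\d\mm.
\end{equation}
The upper limit in $n$ of the first term on the right is at most $\Per(F)-\Per(F;B(x,s))$. Let $n\to\infty$ and then $\varepsilon\to0$, and use lower semicontinuity.
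\end{proof}

We call $\X$ \textbf{locally PI} if, for every compact set $H$, the doubling property and a weak $(1,1)$-Poincar\'e inequality hold with fixed constants on all sufficiently small balls centred in $H$. We call it \textbf{uniformly PI} if this holds with $H=\X$. The PI spaces of \cite{APPV,PR} are uniformly PI. For $H$ as above, there are $\alpha>1$ and $c,r_H>0$ such that, whenever $z\in H$, $0<s\leq r\leq r_H$ and $B=B(z,r)$,
\begin{align}
\mm(B(z,s))&\geq c\,(s/r)^\alpha\,\mm(B),\label{eq:doubling}\\
\Per(F;B)&\geq\frac cr\,\mm(B)^{1/\alpha}\min\{\mm(F\cap B),\mm(B\setminus F)\}^{1-1/\alpha}\label{eq:iso}
\end{align}
for every $F$ of finite perimeter. See \cite[Theorem 9.7]{HK} and \cite[Remark 4.4]{Amb}; the proofs only involve balls inside a fixed multiple of $B$.

In a locally PI space $\mm$ has no atoms and the Lebesgue differentiation theorem holds. By \eqref{eq:iso} and connectedness, $\Per(F)>0$ whenever $F$ and $\X\setminus F$ both have positive measure.

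\subsection{The measure contraction property}
We use Ohta's definition \cite{Oht}. Geodesics $\gamma\colon[0,1]\to\X$ have constant speed $\ell=\ell(\gamma)$, and $e_t(\gamma)\coloneqq\gamma_t$. The space is $\MCP(K,N)$ if, for every $x\in\X$ and every Borel set $A\subseteq B(x,D)$ of finite measure, there is a measure $\pi$ on the geodesics starting at $x$ such that
\begin{equation}\label{eq:MCP}
(e_1)_\#\pi=\mm|_A,\qquad(e_t)_\#\Big(t\,\frac{\omega(t\ell)}{\omega(\ell)}\,\pi\Big)\leq\mm\quad\text{ for every }t\in(0,1].
\end{equation}
Such a space is $\MCP(K',N)$ for every $K'\leq K$. It satisfies the Bishop--Gromov inequality, so it is uniformly doubling at bounded scales \cite{Oht}.

Let $|Df|$ be the minimal $2$-weak upper gradient of $f$. Following \cite[Chapter 3]{Gig}, the space is \textbf{infinitesimally strictly convex} if, for all Sobolev functions $f$ and $g$, the a.e.\ defined convex function $\varepsilon\mapsto\frac12|D(g+\varepsilon f)|^2$ is differentiable at $0$, $\mm$-almost everywhere. Its derivative $Df(\nabla g)$ is local in $f$ and $g$, so it makes sense for locally Lipschitz functions. It satisfies $|Df(\nabla g)|\leq|Df||Dg|$ and $D(\psi\circ g)(\nabla g)=\psi'(g)|Dg|^2$ for smooth $\psi$.

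\subsection{Sub-Riemannian manifolds}
A sub-Riemannian manifold is a connected smooth $n$-manifold $M$ without boundary, with smooth vector fields $Y_1,\dots,Y_k$ satisfying H\"ormander's bracket condition. The fields need not be linearly independent, so this includes all rank-varying structures \cite{ABB}. We denote by $\sfd$ the Carnot--Carath\'eodory distance and put $|Yf|\coloneqq(\sum_i(Y_if)^2)^{1/2}$. If $\sfd$ is complete and $\mm$ is smooth and positive, the following facts are known.
\begin{itemize}
\item[(S1)] The space is proper, geodesic and locally PI \cite{NSW,Jer}.
\item[(S2)] For smooth $f$ one has $\lip(f)=|Yf|$, and the functions in \eqref{eq:approx} can be taken smooth \cite{FSSC,AGM}.
\item[(S3)] Around every $x\in M$ there are privileged coordinates, with $x=0$, and dilations $\delta_r(z)=(r^{w_1}z_1,\dots,r^{w_n}z_n)$, where the $w_i$ are positive integers, with the following properties \cite{Bel,ABB}. As $r\to0$, the fields $Y_i^r\coloneqq r(\delta_r^{-1})_*Y_i$ converge in $C^\infty_{loc}(\R^n)$ to fields $\hat Y_i$ satisfying H\"ormander's condition on $\R^n$. Moreover, there are an open set $U_0\ni0$ and a compact set $H_0$ such that $\delta_rU_0\subseteq B(x,r/2)$ and $B(x,2r)\subseteq\delta_rH_0$ for all small $r$.
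\end{itemize}

\section{Proof of Theorem \ref{thm:criterion}}
Let $x\in E^{(0)}$ and $y\in E^{(1)}$ be deformation points. Fix $R$ so large that
\[
\delta\coloneqq\tfrac12\min\{\mm(E\cap B(x,R)),\mm(B(y,R)\setminus E)\}>0,
\]
and let $C$ be as in Definition \ref{def:point} for both points. Except in the proof of vi), we only use that $\Per(E)\leq\Per(F)$ whenever $E\Delta F$ is bounded and $\mm(E\setminus F)=\mm(F\setminus E)$. The situation is thus symmetric under the exchange of $(E,x)$ and $(\X\setminus E,y)$.

\begin{lemma}\label{lem:interior}
There is $\rho\in(0,R)$ such that $\mm(E\cap B(x,\rho))=\mm(B(y,\rho)\setminus E)=0$.
\end{lemma}
\begin{proof}
Put $v(s)\coloneqq\mm(E\cap B(x,s))$, $w(s)\coloneqq\mm(B(y,s)\setminus E)$ and $g\coloneqq\max\{v,w\}$. Suppose that $g(s)>0$ for all $s>0$. We consider only small $s$; in particular, $B(x,s)$ and $B(y,s)$ are disjoint and $g(s)\leq\delta$.

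Assume that $v(s)\geq w(s)$, and let $F\coloneqq E\setminus B(x,s)$. Then
\[
\mm(B(y,s)\setminus F)=w(s)\leq v(s)\leq\mm(B(y,R)\setminus F).
\]
As $y$ is a deformation point, we can add the volume $v(s)$ to $F$ at a cost of at most $Cv(s)/s$. The resulting set is a competitor for $E$. Hence Lemma \ref{lem:cut} and \eqref{eq:iso} give, for a.e.\ such $s$,
\[
\frac cs\,\mm(B(x,s))^{1/\alpha}v(s)^{1-1/\alpha}\leq\Per(E;B(x,s))\leq v'(s)+C\frac{v(s)}s.
\]
Since $x\in E^{(0)}$, the last term is at most half of the left-hand side. The symmetric estimate holds when $w(s)\geq v(s)$.

Set $\theta(s)\coloneqq\mm(B(x,s))$ if $v(s)\geq w(s)$, and $\theta(s)\coloneqq\mm(B(y,s))$ otherwise. We have $g'=v'$ a.e.\ on $\{v\geq w\}$ and $g'=w'$ a.e.\ on $\{w\geq v\}$. Therefore
\[
g'(s)\geq\frac c{2s}\,\theta(s)^{1/\alpha}g(s)^{1-1/\alpha}\quad\text{ for a.e.\ small }s.
\]
We integrate this in two ways, using that $g$ is non-decreasing. First, $g/\theta\to0$ as $s\to0$, so $(\log g)'\geq2\alpha/s$ for a.e.\ small $s$, and $g(s)=O(s^{2\alpha})$. Second, $\theta(s)\geq c's^\alpha$ by \eqref{eq:doubling}, so $(g^{1/\alpha})'$ is bounded below by a positive constant, and $g(s)\geq c''s^\alpha$. The two estimates are incompatible.
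\end{proof}

\begin{lemma}\label{lem:Lambda}
Let $r_0\coloneqq\rho/8$ and $\Lambda\coloneqq2C/\rho$. Let $F$ have finite perimeter, with $\mm(E\Delta F)\leq\delta$ and $E\Delta F\subseteq B(z,r_0)$ for some $z\in\X$. Then
\[
\Per(E)\leq\Per(F)+\Lambda\,\mm(E\Delta F).
\]
\end{lemma}
\begin{proof}
Suppose that $B(z,r_0)$ meets $B(x,\rho/2)$ or $B(y,\rho/2)$. Then $\Per(E;\bar B(z,r_0))=0$ by Lemma \ref{lem:interior}, so $\Per(E)=\Per(F;\X\setminus\bar B(z,r_0))\leq\Per(F)$.

Otherwise, $F\cap B(x,\rho/2)$ and $B(y,\rho/2)\setminus F$ are null, while $F\cap B(x,R)$ and $B(y,R)\setminus F$ have measure at least $\delta$. Thus any volume $v\in[0,\delta]$ can be removed from $F$, or added to it, at a cost of at most $\Lambda v$. Taking $v=|\mm(F\setminus E)-\mm(E\setminus F)|$ yields a competitor for $E$.
\end{proof}

Applying Lemmas \ref{lem:Lambda} and \ref{lem:cut} to $E\setminus B(z,s)$, and writing $v(s)\coloneqq\mm(E\cap B(z,s))$, we obtain
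\begin{equation}\label{eq:ODE}
\Per(E;B(z,s))\leq v'(s)+\Lambda v(s)\quad\text{ for a.e.\ }s<r_0\text{ with }v(s)\leq\delta.
\end{equation}

\begin{lemma}\label{lem:density}
Let $H$ be compact, or let $H=\X$ if the space is uniformly PI. There are $c_1>0$ and $r_1\in(0,1)$ with the following property. If $z\in H$, $r\leq r_1$, $\mm(E\cap B(z,r/2))>0$ and $\mm(E\cap B(z,r))\leq\delta$, then $\mm(E\cap B(z,r))\geq c_1\mm(B(z,r))$. The same holds for $\X\setminus E$.
\end{lemma}
\begin{proof}
Take $r_1<\min\{1,r_0,r_H,c/(2\Lambda)\}$ and suppose that $v(r)<c_1\mm(B(z,r))$. If $c_1$ is small, then \eqref{eq:doubling} gives $0<v(s)\leq\frac12\mm(B(z,s))$ for $s\in(r/2,r)$. By \eqref{eq:iso}, \eqref{eq:ODE} and the choice of $r_1$,
\[
v'(s)\geq\frac c{2s}\,\mm(B(z,s))^{1/\alpha}v(s)^{1-1/\alpha}\quad\text{ for a.e.\ }s\in(r/2,r).
\]
Hence $(v^{1/\alpha})'\geq c'\mm(B(z,r))^{1/\alpha}/r$ a.e.\ on this interval, with $c'$ depending only on $c$ and $\alpha$. Integration gives $v(r)\geq(c'/2)^\alpha\mm(B(z,r))$, a contradiction for small $c_1$.
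\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Given a compact set $H$, we only consider centres $z\in H$ and radii so small that $\mm(B(z,2r))\leq\delta$. This is possible uniformly on $H$, because $\mm$ has no atoms.

{\bf i), ii), iii).} Let $\Sigma$ be the set of points $z$ such that every ball centred at $z$ meets both $E$ and $\X\setminus E$ in positive measure. A point outside $\Sigma$ is interior to $E^{(1)}$ or to $E^{(0)}$. At the points of $\Sigma$, Lemma \ref{lem:density} gives the volume bounds in iii). Hence $\Sigma=\partial^eE$, and i) and ii) follow. The lower perimeter bound is then a consequence of \eqref{eq:iso}. Averaging \eqref{eq:ODE} over $s\in(r,2r)$ gives $\Per(E;B(z,r))\leq(r^{-1}+\Lambda)\mm(B(z,2r))$, and the upper bound follows by doubling.

{\bf iv).} Apply Lemma \ref{lem:Lambda}, noting that $\Per(E;\cdot)=\Per(F;\cdot)$ outside $B$.

{\bf v).} For small $r$, the set $B(z,3r)\setminus B$ contains a ball of radius $r$, and so a fixed proportion of the measure of $B(z,3r)$. Applying \eqref{eq:iso} to $E\Delta F$ in $B(z,3r)$, we get
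\[
\mm(E\Delta F)\leq C'r\,\Per(E\Delta F)\leq C'r\big(\Per(E;B)+\Per(F;B)\big).
\]
Together with iv), this proves v) as soon as $\Lambda C'r\leq1/2$.

{\bf vi).} Suppose that $z_j\in E^{(1)}$ tend to infinity. Since $\mm(E)<+\infty$, we have $\mm(E\cap B(z_j,r_1))\to0$. For large $j$, Lemma \ref{lem:density} with $H=\X$ gives $\mm(E\cap B(z_j,r_1))\geq c_1\mm(B(z_j,r_1))$. The right-hand side is bounded away from zero, by uniform doubling and the hypothesis on unit balls. This is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:deform} and \ref{thm:MCP}}
In this section $(\X,\sfd,\mm)$ is an $\MCP(K,N)$ space and $h\coloneqq h_{K,N}$. The function $\omega$ is log-concave on $(0,D)$, so $1/h(r)=\int_0^r\omega(r-\theta)/\omega(r)\,\d\theta$ is increasing in $r$. We begin with a trace inequality on spheres.

\begin{proposition}\label{prop:trace}
Let $x\in\X$, $r\in(0,D)$ and $A_\varepsilon\coloneqq\{r\leq\sfd_x\leq r+\varepsilon\}$. For every locally Lipschitz $f\geq0$,
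\[
\limsup_{\varepsilon\searrow0}\frac1\varepsilon\int_{A_\varepsilon}f\,\d\mm\leq\int_{B(x,r)}\big(h(r)f+\lip(f)\big)\,\d\mm.
\]
In particular, $\mm(S(x,r))=0$.
\end{proposition}
\begin{proof}
Let $\pi$ be as in \eqref{eq:MCP} for $A=A_\varepsilon$. Put $u\coloneqq h(r)f+\lip(f)$ and $\varphi(t)\coloneqq\Omega(tr)/\Omega(r)$. Then $\varphi(0)=0$, $\varphi(1)=1$ and, since $h$ is decreasing,
\[
\varphi'(t)=r\,h(r)\frac{\omega(tr)}{\omega(r)},\qquad\varphi(t)\leq\frac{\omega(tr)}{\omega(r)}.
\]
For $\pi$-a.e.\ $\gamma$ we have $\ell\in[r,r+\varepsilon]$, and therefore
\[
f(\gamma_1)=\int_0^1\frac{\d}{\d t}\big(\varphi(t)f(\gamma_t)\big)\,\d t\leq(r+\varepsilon)\int_0^1\frac{\omega(tr)}{\omega(r)}\,u(\gamma_t)\,\d t\leq(r+o(1))\int_0^1\frac{\omega(t\ell)}{\omega(\ell)}\,u(\gamma_t)\,\d t.
\]
Here $o(1)\to0$ as $\varepsilon\to0$, uniformly in $\gamma$, because ${\sf s}(\theta)/\theta$ is continuous and positive on $[0,D)$. Integrating with respect to $\pi$, and using \eqref{eq:MCP} and Fubini's theorem, we find
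\begin{align*}
\int_{A_\varepsilon}f\,\d\mm&\leq(r+o(1))\int_0^1\frac1t\int_{\{tr\leq\sfd_x\leq t(r+\varepsilon)\}}u\,\d\mm\,\d t\\
&\leq(r+o(1))\log\Big(1+\frac\varepsilon r\Big)\int_{\bar B(x,r+\varepsilon)}u\,\d\mm.
\end{align*}
The choice $f=1$ shows that $S(x,r)$ is null. Now divide by $\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deform}]
Let $B\coloneqq B(x,r)$ and take $f_n$ as in \eqref{eq:approx}. In \eqref{eq:leibniz} with $s=r$, keep $n$ fixed and let $\varepsilon\to0$. By Proposition \ref{prop:trace},
\[
|{\bf D}(f_n\1_{\X\setminus B})|(\X)\leq\int\lip(f_n)\,\d\mm+h(r)\int_Bf_n\,\d\mm.
\]
Letting $n\to\infty$ gives \eqref{eq:deform}.

For optimality, consider the model space $[0,D]\cap\R$ with the measure $\omega(t)\,\d t$, which is $\CD(K,N)$. Take $x=0$ and $F=[0,b]$ with $r<b<D$. Then both sides of \eqref{eq:deform} equal $\omega(b)+\omega(r)$.

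For the last assertion we may assume that $K\leq0$, so that $sh(s)$ is bounded on $(0,R]$. Spheres are null, so for $v$ as in Definition \ref{def:point} there is $s\in[r,R]$ with $\mm(F\cap B(x,s))=v$. By \eqref{eq:deform}, the set $G\coloneqq F\setminus B(x,s)$ has the required properties.
\end{proof}

We turn to case b) of Theorem \ref{thm:MCP}. The next lemma uses the familiar approximation by finitely many targets; compare \cite{CH}.

\begin{lemma}\label{lem:flow}
Let $K\leq0$, and let $A$ and $W\neq\emptyset$ be compact. There are $C>0$ and a measure $\pi$, concentrated on geodesics with $\gamma_1\in W$ and $\ell=\sfd_W(\gamma_0)$, such that $(e_0)_\#\pi=\mm|_A$ and $(e_t)_\#\pi\leq(1+Ct)\mm$ for $t\in[0,1/2]$.
\end{lemma}
\begin{proof}
First let $W=\{w_1,\dots,w_m\}$. Let $P_i$ be the set of points for which $w_i$ is the nearest point of $W$ with least index. A geodesic from $z\in P_i$ to $w_i$ stays in $P_i$. Indeed, the nearest points of $W$ to any point of this geodesic include $w_i$, and they are also nearest to $z$.

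Apply \eqref{eq:MCP} to $w_i$ and $A\cap P_i$, reverse time, and sum over $i$. Since the sets $P_i$ are disjoint, the sum has the required density bound, with $C$ depending only on $K$, $N$ and ${\rm diam}(A\cup W)$.

In general, approximate $W$ by finite subsets in the Hausdorff distance. The resulting measures live on a fixed compact set of geodesics, and all the stated properties pass to a weak limit.
\end{proof}

\begin{proposition}\label{prop:unique}
Assume that $\X$ is infinitesimally strictly convex. Then every $x\in\X$ is joined to $\mm$-almost every point by a unique geodesic.
\end{proposition}
\begin{proof}
We may assume that $K\leq0$. Write $\partial f\coloneqq Df(\nabla\sfd_x)$. Fix $0<a<b$ with $S(x,b)\neq\emptyset$, and disjoint non-empty compact sets $W_1,W_2\subseteq S(x,a)$. Consider the compact sets
\[
Z_j\coloneqq\big\{a\leq\sfd_x\leq b,\ \ \sfd_{W_j}=\sfd_x-a,\ \ \sfd_{S(x,b)}=b-\sfd_x\big\},\qquad Z\coloneqq Z_1\cup Z_2,\qquad Z_*\coloneqq Z_1\cap Z_2.
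\]
Thus $Z_j$ is swept out, between the radii $a$ and $b$, by the geodesics from $x$ to $S(x,b)$ that pass through $W_j$. By concatenation, every shortest path from a point of $Z_j$ to $W_j$, or to $S(x,b)$, stays in $Z_j$. Along it, $\sfd_x$ decreases, respectively increases, at unit rate with respect to arc length.

{\bf Step 1.} We claim that there is $C>0$ such that, for every Lipschitz $f\geq0$ with compact support in $\{a<\sfd_x<b\}$,
\begin{equation}\label{eq:div}
-\int_{Z_j}\partial f\,\d\mm\leq C\int_{Z_j}\frac f{\sfd_x-a}\,\d\mm,\qquad\int_Z\partial f\,\d\mm\leq C\int_Z\frac f{b-\sfd_x}\,\d\mm.
\end{equation}
Take $\pi$ from Lemma \ref{lem:flow} with $A=Z_j$ and $W=W_j$. Constant curves carry no mass, since $S(x,a)$ is null. The measures $\mu_t\coloneqq(e_t)_\#\pi$ have mass $\mm(Z_j)$ and satisfy $\mu_t\leq(1+Ct)\mm|_{Z_j}$. Hence $\mu_t\to\mm|_{Z_j}$ in total variation as $t\to0$.

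On the time interval $[0,1/2]$, the measure $\pi$ is a multiple of a test plan. So, for $\pi$-a.e.\ $\gamma$, a.e.\ $t\in[0,1/2]$ and all rational $\varepsilon$,
\[
1-\varepsilon\,\frac{(f\circ\gamma)'(t)}\ell\leq|D(\sfd_x+\varepsilon f)|(\gamma_t).
\]
For $\varepsilon=0$ this gives $|D\sfd_x|(\gamma_t)=1$, and hence $|D\sfd_x|=1$ a.e.\ on $Z_j$. The affine function of $\varepsilon$ on the left thus supports the convex function on the right at $\varepsilon=0$. By differentiability, $(f\circ\gamma)'(t)=-\ell\,\partial f(\gamma_t)$. Since $\sfd_{W_j}(\gamma_t)=(1-t)\ell$, it follows that
\begin{align*}
-\int_0^t\!\!\int\partial f\,\d\mu_s\,\d s&=\int\frac{f(\gamma_t)-f(\gamma_0)}\ell\,\d\pi\\
&=(1-t)\int\frac f{\sfd_{W_j}}\,\d\mu_t-\int_{Z_j}\frac f{\sfd_{W_j}}\,\d\mm\leq Ct\int_{Z_j}\frac f{\sfd_{W_j}}\,\d\mm.
\end{align*}
Dividing by $t$ and letting $t\to0$ proves the first inequality in \eqref{eq:div}. The second is proved in the same way with $A=Z$ and $W=S(x,b)$, for which $(f\circ\gamma)'(t)=\ell\,\partial f(\gamma_t)$.

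{\bf Step 2.} We show that $\mm(Z_*)=0$. Put $\kappa(\theta)\coloneqq2C/(\theta-a)+C/(b-\theta)$. Since $\1_{Z_*}=\1_{Z_1}+\1_{Z_2}-\1_Z$, adding the three inequalities in \eqref{eq:div} yields
\[
-\int_{Z_*}\partial f\,\d\mm\leq\int\kappa(\sfd_x)f\,\d\mm.
\]
Replace $f$ by $\chi_if$, where the Lipschitz functions $\chi_i$ equal $1$ near the compact set $Z_*$ and decrease to $\1_{Z_*}$. By locality the left-hand side does not change. In the limit, the integral on the right is therefore restricted to $Z_*$.

Now choose $f=\psi\circ\sfd_x$ with $0\leq\psi\in C_c^\infty(a,b)$, so that $\partial f=\psi'(\sfd_x)$ a.e.\ on $Z$. For $\nu\coloneqq(\sfd_x)_\#(\mm|_{Z_*})$ we obtain $\nu'\leq\kappa\nu$ in the sense of distributions on $(a,b)$. The compact set $Z_*$ misses $S(x,a)$, because $W_1\cap W_2=\emptyset$. So $\nu$ vanishes near $a$, and Gronwall's lemma gives $\nu=0$ on $(a,b)$. As spheres are null, $\mm(Z_*)=0$.

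{\bf Step 3.} Call $z$ extendable if it is an interior point of a geodesic starting at $x$. Applying \eqref{eq:MCP} to $A=B(x,R)$ and letting $t\nearrow1$, we see that the extendable points have full measure in every ball $B(x,R)$.

Suppose that an extendable point $z$ is joined to $x$ by two different geodesics. They cross some sphere $S(x,a)$, with $a<\sfd_x(z)$ rational, at different points. Both extend to a sphere $S(x,b)$, with $b>\sfd_x(z)$ rational. Hence $z\in Z_*$, where $W_1$ and $W_2$ are the intersections of $S(x,a)$ with two disjoint closed balls having rational radii and centres in a fixed countable dense set. Only countably many sets $Z_*$ arise in this way, and they are null by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MCP}]
We first deduce a) from b), by the usual argument for spaces with almost everywhere unique geodesics \cite{vR}. We may assume that $K\leq0$. Let $B=B(x,r)$ with $r\leq R$. By Proposition \ref{prop:unique}, almost every pair $(y,z)\in B\times B$ is joined by a unique geodesic $\gamma^{y,z}$, which lies in $B(x,2r)$. For fixed $y$, the measure in \eqref{eq:MCP} with $A=B$ must then be induced by $z\mapsto\gamma^{y,z}$. Using the symmetry $\gamma^{y,z}_t=\gamma^{z,y}_{1-t}$, we get for every locally Lipschitz $f$
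\begin{align*}
\int_B\!\int_B|f(y)-f(z)|\,\d\mm(z)\,\d\mm(y)&\leq4r\int_{1/2}^1\int_B\!\int_B\lip(f)(\gamma^{y,z}_t)\,\d\mm(z)\,\d\mm(y)\,\d t\\
&\leq C(K,N,R)\,r\,\mm(B)\int_{B(x,2r)}\lip(f)\,\d\mm.
\end{align*}
So a) holds in both cases, and the space is uniformly PI. Theorems \ref{thm:criterion} and \ref{thm:deform} now give i)--vi).

Let $K\geq0$, so that the space is $\MCP(0,N)$. We claim that the existence of an isoperimetric set $E$ forces $\inf_x\mm(B(x,1))>0$; boundedness then follows from vi). Suppose instead that $\mm(B(x_j,1))\to0$. Choose $R_j$ with $\mm(B(x_j,R_j))=\mm(E)$. The Bishop--Gromov inequality gives $\mm(E)\leq\max\{1,R_j\}^N\mm(B(x_j,1))$, so $R_j\to\infty$. By \eqref{eq:deform} with $F=\X$,
\[
\Per(E)\leq\Per(B(x_j,R_j))\leq N\mm(E)/R_j\to0.
\]
This contradicts $\Per(E)>0$.

Finally, let $K<0$ and $\lambda\coloneqq\sqrt{-K(N-1)}$. The weighted line $(\R,|\cdot|,e^{\lambda t}\d t)$ is $\CD(K,N)$ and infinitesimally Hilbertian. Up to a null set, a set $F$ of finite measure and finite perimeter is a locally finite union of separated intervals, with finite right endpoints $b_i$. Hence $\lambda\,\mm(F)\leq\sum_ie^{\lambda b_i}\leq\Per(F)$. Equality holds for the half-lines $(-\infty,b)$, which are therefore unbounded isoperimetric sets.
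\end{proof}

\section{Proof of Theorem \ref{thm:SR}}
Let $U\subseteq M$ be open. A \textbf{cap over $U$} is a pair $(O,u)$, where $O$ is a relatively compact open set and $u$ is a smooth function defined near $\bar O$, such that
\begin{equation}\label{eq:cap}
\bar O\cap\{u\leq0\}\subseteq U,\qquad\partial O\cap\{u\leq1\}\subseteq U,\qquad|Yu|>0\ \text{ on }\bar O.
\end{equation}
We put $O_t\coloneqq O\cap\{u<t\}$, and we call $O_1$ the \textbf{body} of the cap. The \textbf{constant} of the cap is
\[
\max_{\bar O}|\div_\mm\nu|,\qquad\text{where }\nu\coloneqq\sum_i\frac{Y_iu}{|Yu|}\,Y_i.
\]
A \textbf{chain over $U_0$} is a finite sequence of caps in which the $j$-th cap is over $U_{j-1}$, where $U_j$ is the union of $U_{j-1}$ and the $j$-th body. The chain \textbf{covers} the subsets of the last set $U_j$.

\begin{lemma}\label{lem:cap}
Let $(O,u)$ be a cap over $U$ with constant at most $\Lambda$. Let $F$ have finite perimeter, with $\mm(F\cap U)=0$. Then $t\mapsto\mm(F\cap O_t)$ is continuous on $[0,1]$ and vanishes at $0$, and
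\[
\Per(F\setminus O_t)\leq\Per(F)+\Lambda\,\mm(F\cap O_t)\quad\text{ for every }t\in[0,1].
\]
\end{lemma}
\begin{proof}
The first two assertions hold because $\d u\neq0$ on $O$ and $O_0\subseteq U$.

Take smooth $f_n$ as in \eqref{eq:approx}. Let $\chi\colon M\to[0,1]$ be smooth, equal to $0$ near the compact set $\partial O\cap\{u\leq1\}$ and equal to $1$ outside a compact subset of $U$. Since $\mm(F\cap U)=0$, we have $\int f_n|Y\chi|\,\d\mm\to0$. So the functions $\chi f_n$ still satisfy \eqref{eq:approx}, and we rename them $f_n$.

Let $\eta$ be smooth and non-increasing, with $\eta=1$ on $(-\infty,t-\varepsilon]$ and $\eta=0$ on $[t,+\infty)$. Put $g\coloneqq\eta(u)\1_O$. Then $f_ng$ is smooth, with compact support in $O$. In $O$ we have $\nu g=-|Yg|$ and $|\nu f_n|\leq|Yf_n|$. Thus the identity $\int\div_\mm(f_ng\,\nu)\,\d\mm=0$ gives
\[
\int_Of_n|Yg|\,\d\mm\leq\int g|Yf_n|\,\d\mm+\Lambda\int f_ng\,\d\mm.
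\]
Consequently,
\[
\int|Y(f_n-f_ng)|\,\d\mm\leq\int(1-g)|Yf_n|\,\d\mm+\int_Of_n|Yg|\,\d\mm\leq\int|Yf_n|\,\d\mm+\Lambda\int_{O_t}f_n\,\d\mm.
\]
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

The next lemma uses only connectedness and H\"ormander's condition. In particular, it also applies to the fields $\hat Y_i$ on $\R^n$.

\begin{lemma}\label{lem:chain}
For every non-empty open set $U_0$ and every compact set $H$, there is a chain over $U_0$ that covers $H$.
\end{lemma}
\begin{proof}
Let $\mathcal U\supseteq U_0$ be the union of all open sets covered by chains over $U_0$. A cap over an open set is also a cap over any larger open set, so chains can be concatenated. Hence every compact subset of $\mathcal U$ is covered by a single chain, and it suffices to prove that $\mathcal U=M$.

By the Chow--Rashevskii theorem, any two points are joined by a concatenation of integral curves of the fields $\pm Y_i$. So if $\mathcal U\neq M$, an integral curve of one such field $T$ starts in $\mathcal U$ and leaves it for the first time at a point $q$. Necessarily $T(q)\neq0$. Choose coordinates $(s,\xi)\in\R\times\R^{n-1}$ centred at $q$ in which $T=\partial_s$. For small $a>0$ we have $(-a,0)\in\mathcal U$. So, for small $\sigma>0$, the cylinder
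\[
Q\coloneqq[-a-\sigma,-a]\times\{|\xi|\leq\sigma\}
\]
lies in $\mathcal U$, and it is covered by a chain. Define
\[
O\coloneqq(-a-\sigma,a)\times\{|\xi|<\sigma\},\qquad u(s,\xi)\coloneqq\frac{2(s+a)}{3a}+\frac{|\xi|^2}{\sigma^2}.
\]
If $u\leq0$, or if $u\leq1$ and $|\xi|=\sigma$, then $s\leq-a$. On the face $\{s=a\}$ we have $u\geq4/3$, and the opposite face lies in $Q$. Thus the first two sets in \eqref{eq:cap} are contained in $Q$. Moreover, $|Yu|\geq|Tu|=2/(3a)$. We can therefore append $(O,u)$ to the chain. Since $u(q)=2/3$, this shows that $q\in\mathcal U$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sweep}
Let $0<r<R$. Suppose that $B(x,R)$ is covered by a chain over a subset of $B(x,r/2)$, with all constants at most $\Lambda$. Let $F$ have finite perimeter and let
\[
\mm(F\cap B(x,r))\leq v\leq\mm(F\cap B(x,R)).
\]
Then there is $G\subseteq F$ with $F\setminus G$ bounded, $\mm(F\setminus G)=v$ and $\Per(G)\leq\Per(F)+(2/r+\Lambda)v$.
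\end{lemma}
\begin{proof}
The derivative of $s\mapsto\mm(F\cap B(x,s))$ has integral at most $v$ over $(r/2,r)$. By Lemma \ref{lem:cut}, there is thus $s\in(r/2,r)$ such that $F_0\coloneqq F\setminus B(x,s)$ satisfies $\Per(F_0)\leq\Per(F)+2v/r$. Also $\mm(F\setminus F_0)\leq v$.

Remove the caps from $F_0$ one after another, letting $t$ run from $0$ to $1$ in each. When we reach the $j$-th cap, the remaining set is disjoint from $U_{j-1}$, so Lemma \ref{lem:cap} applies. The total volume removed from $F$ varies continuously and ends up being at least $\mm(F\cap B(x,R))\geq v$. We stop when it equals $v$. The caps have increased the perimeter by at most $\Lambda v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SR}]
By (S1) and Theorem \ref{thm:criterion}, it is enough to show that every $x\in M$ is a deformation point. Fix $R>0$ and use the notation of (S3).

By Lemma \ref{lem:chain}, there is a chain in $\R^n$ for the fields $\hat Y_i$, over $U_0$, that covers $H_0$. The first two conditions in \eqref{eq:cap} do not involve the vector fields, and the third is stable under uniform convergence. So it is also a chain for the fields $Y_i^r$, for all small $r$.

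Let $\varrho$ be the density of $\mm$ in the privileged chart. As $r\to0$, we have $Y_i^r\to\hat Y_i$ and $\varrho\circ\delta_r\to\varrho(0)>0$ in $C^\infty_{loc}$. Hence there are $r_x\in(0,R)$ and $\Lambda$ such that, for all $r\leq r_x$, the constants of the chain with respect to the fields $Y_i^r$ and the density $\varrho\circ\delta_r$ are at most $\Lambda$.

Since $(\delta_r)_*Y_i^r=rY_i$, the image of this chain under $\delta_r$ is a chain in $M$ with constants at most $\Lambda/r$. After decreasing $r_x$ if necessary, it is a chain over $\delta_rU_0\subseteq B(x,r/2)$ that covers $B(x,2r)$, for every $r\leq r_x$. Lemma \ref{lem:chain} also provides a chain in $M$ over $B(x,r_x/2)$ that covers $\bar B(x,R)$. Let $\Lambda'$ bound its constants.

Now let $F$, $r$ and $v$ be as in Definition \ref{def:point}. If $v\geq\mm(F\cap B(x,r_x))$, then Lemma \ref{lem:sweep}, applied to the last chain, removes the volume $v$ at a cost of at most
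\[
(2/r_x+\Lambda')\,v\leq R\,(2/r_x+\Lambda')\,v/r.
\]
Otherwise, let $r'$ be the largest of the radii $2^jr$, $j\geq0$, with $\mm(F\cap B(x,r'))\leq v$. Then $r\leq r'<r_x$ and $v<\mm(F\cap B(x,2r'))$. Lemma \ref{lem:sweep}, applied to the chain dilated by $\delta_{r'}$, removes the volume $v$ at a cost of at most
\[
(2+\Lambda)\,v/r'\leq(2+\Lambda)\,v/r.
\]
In both cases the constant depends only on $x$ and $R$. Hence $x$ is a deformation point.
\end{proof}

\end{document}
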